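# Strongly coupled Schrödinger systems in $L^p$ without commutation, smoothness or comparable eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a local criterion for a strongly coupled system $\sum Q^{hk}D_{hk}-V$ to generate an analytic semigroup on $L^p(\mathbb R^d;\mathbb C^m)$ with domain $\{u\in W^{2,p}:Vu\in L^p\}$. The matrices $Q^{hk}$ need only be in VMO. The sectorial potential $V$ need not commute with them, may be discontinuous, singular or degenerate, and may have eigenvalues of unrelated sizes. The criterion covers a matrix reverse Hölder class of exponent $q\ge d/2$, and this threshold is sharp. We also show that the domain characterization fails for $-\Delta+V$ with a certain positive semidefinite polynomial matrix $V$.

## 1. Introduction

Functions take values in $\mathbb C^m$ unless stated otherwise. We write $f_B$ for the mean of $f$ over $B$, and $\|f\|_{t,B}=((|f|^t)_B)^{1/t}$. Let
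$$L=-\sum_{h,k=1}^dQ^{hk}(x)D_{hk},\qquad H=L+V,\qquad \mathcal D_p=\{u\in W^{2,p}(\mathbb R^d):Vu\in L^p\},$$
where $Q^{hk}$ and $V$ are measurable complex $m\times m$ matrix functions. Our standing assumptions are the following.

**(Q)** For some $\nu\in(0,1]$, we have $|Q^{hk}|\le\nu^{-1}$ and
$$\operatorname{Re}\sum_{h,k}\xi_h\xi_k\langle Q^{hk}\eta,\eta\rangle\ge\nu|\xi|^2|\eta|^2\qquad(\xi\in\mathbb R^d,\ \eta\in\mathbb C^m).$$
Moreover $\|Q^{hk}-Q^{hk}_B\|_{1,B}\le\omega(r)$ for all balls $B$ of radius $r$, where $\omega$ is nondecreasing and $\omega(0+)=0$.

**(S)** For some $\kappa>0$, we have $|\operatorname{Im}\langle V\eta,\eta\rangle|\le\kappa\,v[\eta]$ for all $\eta$, where $v[\eta]:=\operatorname{Re}\langle V\eta,\eta\rangle$.

We study the following property.

**(G$_p$)** The operator $-H$ with domain $\mathcal D_p$ generates an analytic $C_0$-semigroup on $L^p$, and $C_c^\infty$ is a core. There are $K,\lambda_1$ such that
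$$|\lambda|\|u\|_p+\|D^2u\|_p+\|Vu\|_p\le K\|(\lambda+H)u\|_p\qquad(u\in\mathcal D_p,\ \operatorname{Re}\lambda\ge\lambda_1).\tag{1}$$

### Known results

Angiuli, Lorenzi and Mangino [3, Theorem 4.4] prove generation with domain $\mathcal D_p$ for all $1<p<\infty$. They assume that the $Q^{hk}$ are real and uniformly continuous, and that one of the following holds.

* **(H1)** $V\in W^{2,\infty}_{\rm loc}$ satisfies (S), $\operatorname{Re}V\ge c_0>0$, and $V$ commutes with every $Q^{hk}$. Both $(DV)V^{-\alpha}$ and $(D^2V)V^{-\alpha}$ are bounded for some $\alpha\in(0,1)$.
* **(H2)** $V=wI+O(w^\gamma)$, where $\gamma\in(0,1)$ and the scalar potential $wI$ satisfies (H1).

To my knowledge, this is the best result for strongly coupled systems in the full range of $p$. It excludes even $V=\operatorname{diag}(1,1+|x|^2)$, unless the system decouples. The papers [4, 5] allow unbounded diffusion in divergence form, but under strong coupling they restrict $p$ to an interval around $2$.

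More is known when the principal part is scalar.

* For $m=1$, the estimate of $\|Vu\|_p$ holds under Okazawa's condition $|DV|\le\gamma V^{3/2}+C$ with $\gamma$ small [15].
* For $m=1$ and $1<p\le q$, it holds if $V$ is in the reverse Hölder class $B_q$. This is due to Shen [16] for $q\ge d/2$ and to Auscher and Ben Ali [7] for all $q>1$. Real VMO coefficients, with $q\ge d/2$, are treated in [8].
* Matrix potentials are treated under gradient conditions in [13, 14], and under comparability with a scalar function in [6].
* The reverse Hölder theorem is extended to symmetric matrix potentials in [1] and, most recently, in [2]. Both papers require all eigenvalues of $V$ to be comparable.

### New results

We say that $V\in L^q_{\rm loc}$ satisfies **(RH$_q$)** if there are $K_0,\ell_0>0$ such that
$$\|V\eta\|_{q,\Gamma}\le K_0|V_\Gamma\,\eta|\quad\text{for all }\eta\in\mathbb C^m\text{ and all axis-parallel cubes }\Gamma\text{ of side at most }\ell_0.$$

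**Theorem A.** *Assume (Q) and (S). Then (G$_p$) holds in each of the following cases.*

1. *$1<p<\infty$, $V$ is invertible a.e., and $|V(x)V(y)^{-1}|\le K_0$ for a.e. $x,y$ with $|x-y|\le1$.*
2. *$1<p\le q<\infty$, $q\ge d/2$, and $V$ satisfies (RH$_q$).*
3. *$p,q$ are as in case 2, and $\operatorname{Re}V\ge\operatorname{Re}V_0$ and $|V\eta|\le K_0|V_0\eta|$ for all $\eta$. Here $V_0=U^*\operatorname{diag}(V_1,\dots,V_n)U$ with $U\in W^{2,\infty}(\mathbb R^d)$ unitary. Each block $V_i$ either satisfies (S) and (RH$_q$), or is a locally Lipschitz scalar function $w\ge0$ with $|Dw|\le\gamma w^{3/2}+C_\gamma$ for every $\gamma>0$.*

Case 1 already contains the theorem of [3] (see §6), with no commutation and no derivatives of $V$. Case 2 contains the potentials of [1, 2] with $q\ge d/2$. It removes the comparability of eigenvalues and appears to be new even for $L=-\Delta$. Case 3 covers, for example,
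$$V=U^*\operatorname{diag}\big(|x|^{-1},\ x_1^2x_2^2,\ e^{|x|^2}\big)U,\qquad 1<p<d,$$
with any $Q^{hk}$ satisfying (Q). We do not treat unbounded diffusion, magnetic fields or non-sectorial potentials, which some of the cited papers allow.

Theorem A follows from a single criterion. Put
$$\mathcal E(z)=\Big(\int|Dz|^2+v[z]\Big)^{1/2}.$$

**Definition.** Let $\max(1,d/2)<q<\infty$ and $\Lambda\ge1$. A potential $V\in L^q_{\rm loc}$ satisfying (S) belongs to $\mathcal S_q(\Lambda)$ if there are $M\ge1$ and $R_0>0$ with the following property. Every ball $B$ of radius $r\le R_0$ carries a field $P=P_B\in W^{2,\infty}(B)$ of orthogonal projections such that
$$r\|DP\|_{L^\infty(B)}+r^2\|D^2P\|_{L^\infty(B)}+r^2\|VP\|_{q,B}\le M,\tag{a}$$
$$\Lambda\|(I-P)z\|_2\le r\,\mathcal E(z)\qquad(z\in H^1_0(B)).\tag{b}$$

Thus $V$ has at most the critical size $r^{-2}$ on the range of $P$, and a Fefferman–Phong inequality holds on the complement. The constant $M$ is arbitrary.

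**Theorem B.** *Let $1<p\le q<\infty$ and $q>d/2$. There is $\Lambda_0=\Lambda_0(d,m,p,q,\nu,\kappa)$ such that (Q), (S) and $V\in\mathcal S_q(\Lambda_0)$ imply (G$_p$).*

**Theorem C (sharpness).**

1. *Let $1<p\le q<d/2$ and $p\ne2d/(d+2)$. There are constant $Q^{hk}$ satisfying (Q), and a potential commuting with them and satisfying (S) and (RH$_q$), such that $H$ is not closed on $\mathcal D_p$.*
2. *On $\mathbb R^2$ let $V(x,y)=\begin{pmatrix}x^2y^4&xy^3\\xy^3&y^2\end{pmatrix}\ge0$. Then $-\Delta+V$ is not closed on $\mathcal D_p$ for any $1<p<\infty$.*

By part 1, the Auscher–Ben Ali range $q>1$ does not extend to strongly coupled systems. In part 2, the functions $|V\eta|^2$ and $\langle V\eta,\eta\rangle$ and the eigenvalues of $V$ are nonnegative polynomials of bounded degree. They and their square roots therefore satisfy every scalar reverse Hölder inequality, uniformly in $\eta$. So (RH$_q$) cannot be replaced by such conditions, and in particular not by the matrix class $\mathcal B_q$ of [9].

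The proof of Theorem B is a downward induction on the rank of $P$, with one critical radius for each rank. The idea of a critical radius is Shen's [16]. Lemma 3 uses the classical Campanato iteration by harmonic approximation.

## 2. Preliminaries

In §§2–4 we assume (Q), (S) and $V\in\mathcal S_q(\Lambda)$, with $p,q$ as in Theorem B. After a dilation, $R_0=1$.

**Constants $C$ depend only on $d,m,p,q,\nu,\kappa$. Constants $K$ may also depend on $M,\Lambda,\omega$.** We assume $\Lambda\ge\Lambda_1$, where $\Lambda_1$ is a constant of type $C$ that will be increased finitely many times. Fix
$$\sigma=\min(1,2-d/q),\qquad 1/p^*=1/p-1/q,\qquad 1<s<\min(p,2),$$
with $s$ depending only on $p$. For $R\le1$, passing to $Q^{hk}(x_0+Rx)$ and $R^2V(x_0+Rx)$ preserves all hypotheses and constants. We call this *rescaling*.

For a subspace $E\subset\mathbb C^m$ with orthogonal projection $P_0$, let $L_E$ denote $P_0L$ acting on $E$-valued functions. It satisfies (Q) on $E$.

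We use the following known facts.

**(F1)** For $1<t<\infty$ there is $\mu_0(d,m,t,\nu,\omega)\ge1$ such that, for $\mu\ge\mu_0$, the map $L+\mu:W^{2,t}\to L^t$ is bijective and
$$\mu\|u\|_t+\|D^2u\|_t\le C(d,m,t,\nu)\|(L+\mu)u\|_t.$$
This is the elliptic case of the whole-space nondivergence theorem of Dong and Kim [10]. A dilation shows that $\omega$ affects only $\mu_0$. The inverses for two exponents are consistent, by the method of continuity in the intersection of the two spaces.

**(F2)** By Sobolev's inequality, if $u\in W^{2,p}$ is supported in a ball of radius $\delta\le1$, then
$$\|u\|_p+\|Du\|_p+\|u\|_{p^*}\le C\delta^\sigma\|D^2u\|_p.$$
On a unit ball $B$ we have $W^{2,q}\subset H^1\cap L^\infty$, $L^q\subset H^{-1}$, and $\int_B|f||z|^2\le C\|f\|_{q,B}\|z\|_{H^1(B)}^2$.

**(F3)** On a ball of radius $r$, for $0<\theta\le1$ and some $N=N(d,p)$, the Gagliardo–Nirenberg inequalities give
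$$r^{-2}\|u\|_{p,B}+r^{-1}\|Du\|_{p,B}\le\theta\|D^2u\|_{p,B}+C\theta^{-N}r^{-2}\|u\|_{1,B},$$
$$\|u\|_{2,B}\le\theta r\|Du\|_{2,B}+C\theta^{-N}\|u\|_{1,B}.$$

**(F4)** If $\Phi\ge0$ is bounded and $\Phi(a)\le\frac12\Phi(b)+A(b-a)^{-N}$ for $a_0\le a<b\le b_0$, then $\Phi(a_0)\le C_NA(b_0-a_0)^{-N}$ [12, Ch. V, Lemma 3.1].

Condition (S) gives the Cauchy–Schwarz inequality for sectorial forms:
$$|\langle V\eta,\xi\rangle|\le(1+\kappa)\,v[\eta]^{1/2}v[\xi]^{1/2}.\tag{2}$$

Call a ball of radius at most $1$ **$j$-soft** if it carries a field of orthogonal projections of rank at least $j$ satisfying (a). If $P$ satisfies (a) on $B$, and $B'\subset B$ has radius $r'$, then
$$r'\|DP\|_{L^\infty(B')}+r'^2\|D^2P\|_{L^\infty(B')}+r'^2\|VP\|_{q,B'}\le M(r'/r)^\sigma.\tag{3}$$
Hence sub-balls of $j$-soft balls are $j$-soft. Every ball of radius at most $1$ is $0$-soft, and none is $(m+1)$-soft. All sufficiently small balls about a given point are $m$-soft: take $P=I$ and use $q>d/2$.

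## 3. Energy estimates

**Lemma 1.** *Let $B$ have radius $r\le1$ and not be $(j+1)$-soft. Let $P$ be a Lipschitz field of orthogonal projections of rank $j$ on $B$ with $r\|DP\|_\infty+r^2\|VP\|_{q,B}\le1$. Then*
$$\|(I-P)z\|_2\le C\Lambda^{-1}r\,\mathcal E(z)\qquad(z\in H_0^1(B)).$$

*Proof.* Rescale to $r=1$. The field $P'=P_B$ has rank at most $j$. We claim that $|(I-P)P'|\le|(I-P')P|$ pointwise. This is trivial if the right side equals $1$. Otherwise $P'$ is injective on $\operatorname{ran}P$, so the ranks agree. Both sides then equal the sine of the largest principal angle between the ranges.

With $e_b$ the standard basis and $z_a$ the components of $z$, it follows that
$$|(I-P)z|\le|(I-P')z|+|(I-P')P|\,|z|\le|(I-P')z|+\sum_{a,b}|(I-P')(z_aPe_b)|.$$
Apply (b) to $z$ and to each $z_aPe_b$. By (F2) and Poincaré's inequality,
$$\mathcal E(z_aPe_b)^2\le C\int|Dz|^2+(1+|VP|)|z|^2\le C\|Dz\|_2^2.\qquad\square$$

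In the rest of this section, $L^0$ is any operator with constant coefficients $Q_0^{hk}$ satisfying (Q), and $W\in\{V,V^*\}$. Put
$$\mathfrak a_0(u,\phi)=\sum_{h,k}\int\langle Q_0^{hk}D_ku,D_h\phi\rangle,\qquad\mathfrak a(u,\phi)=\mathfrak a_0(u,\phi)+\int\langle Wu,\phi\rangle.$$
On a ball, $\mathfrak a$ is bounded on $H^1$. Plancherel's theorem gives $\operatorname{Re}\mathfrak a(z,z)\ge\nu\mathcal E(z)^2$ for $z\in H_0^1$.

**Lemma 2 (Caccioppoli inequality).** *Suppose $u\in H^1(B)$ and $|\mathfrak a(u,\phi)|\le A\,\mathcal E(\phi)$ for all $\phi\in H_0^1(B)$. If $\chi\in C_c^\infty(B)$ and $0\le\chi\le1$, then $\mathcal E(\chi u)\le C(\|uD\chi\|_2+A)$.*

*Proof.* The difference $\mathfrak a(\chi u,\chi u)-\mathfrak a(u,\chi^2u)$ equals
$$\sum_{h,k}\int\langle Q_0^{hk}uD_k\chi,D_h(\chi u)\rangle-\langle Q_0^{hk}(D_k(\chi u)-uD_k\chi),uD_h\chi\rangle.$$
Also $\mathcal E(\chi^2u)\le\mathcal E(\chi u)+\|uD\chi\|_2$. Hence
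$$\nu\mathcal E(\chi u)^2\le C(A+\|uD\chi\|_2)(\mathcal E(\chi u)+\|uD\chi\|_2),$$
and the claim follows. $\square$

The next lemma replaces the maximum principle.

**Lemma 3.** *Let $B=B(x_0,R)$ with $R\le1$. If $u\in H^1(B)$ solves $(L^0+W)u=g\in L^\infty(B)$ weakly, then*
$$\sup_{0<r\le R}\|u\|_{2,B(x_0,r)}\le K(\|u\|_{2,B}+R^2\|g\|_\infty).$$
*Consequently $\|u\|_{L^\infty(\frac12B)}$ obeys a bound of the same form.*

*Proof.* The last assertion follows from the first, applied to the balls $B(x,R/2)$, and Lebesgue's differentiation theorem. We prove the first for $j$-soft balls by downward induction on $j$. The case $j=m+1$ is vacuous.

Write $B_r=B(0,r)$. Rescale so that $B=B_1$, and normalize so that $\|u\|_{2,B}+\|g\|_\infty\le1$. We may assume that $B$ carries a field $P$ of rank exactly $j$ satisfying (a). Put $P_0=P(0)$ and $E=\operatorname{ran}P_0$. Let $\rho$ be the supremum of those $r\le1$ for which $B_r$ is $(j+1)$-soft, with $\rho=0$ if there are none. Define
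$$U(r)=\|u\|_{2,B_r},\qquad e(r)=P_0u_{B_r},\qquad Y(r)=\|u-e(r)\|_{2,B_r}=\min_{e\in E}\|u-e\|_{2,B_r}.$$

*One step.* Suppose that $r>\rho$ and $\tau:=(Mr^\sigma)^{1/2}\le1$. Write $Y=Y(r)$, $e=e(r)$ and $T=\tau(1+U(r))$. We claim that, for $0<\vartheta\le1/4$,
$$Y(\vartheta r)\le C(\vartheta+\vartheta^{-d/2}\Lambda^{-1})Y+C\vartheta^{-d/2}T.\tag{4}$$

To prove this, rescale $B_r$ to $B_1$. By (3), we now have $\|DP\|_\infty+\|VP\|_{q,B_1}\le\tau^2$. Also $|g|\le r^2\le\tau$. By (F2),
$$\int_{B_1}v[P\xi]\le C\tau^2\|\xi\|_{H^1(B_1)}^2\qquad(\xi\in H^1(B_1)).\tag{5}$$
Let $z=u-Pe$. Then $\|z\|_{2,B_1}\le Y+CT$. By (2) and (5), $|\mathfrak a(z,\phi)|\le CT\mathcal E(\phi)$ for $\phi\in H^1_0(B_1)$. Take a cutoff $\chi$ equal to $1$ on $B_{1/2}$, and apply Lemmas 2 and 1 to $\chi z$. Since $(I-P)z=(I-P)u$ and $|P-P_0|\le C\tau$, we get
$$\|(I-P_0)u\|_{L^2(B_{1/2})}\le C(\Lambda^{-1}Y+T).\tag{6}$$

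Lemma 2 also gives $\mathcal E(\chi u)\le C(1+U(r))$. For $\varphi\in C_c^\infty(B_{1/2};E)$, testing the equation with $P\varphi$ gives
$$\mathfrak a_0(u,\varphi)=\mathfrak a_0(u,(P_0-P)\varphi)+\int\langle g-Wu,P\varphi\rangle.$$
By (2) and (5), the right side is at most $CT\|\varphi\|_{H^1}$ in modulus. Integrate by parts on the left, and use (6) and Plancherel's theorem:
$$\Big|\int\langle P_0u,(L_E^0)^*\varphi\rangle\Big|\le C(\Lambda^{-1}Y+T)\|D^2\varphi\|_2\le C(\Lambda^{-1}Y+T)\|(L^0_E)^*\varphi\|_2.$$
Let $k$ be the orthogonal projection of $P_0u$ onto the closure of $\{(L_E^0)^*\varphi\}$ in $L^2(B_{1/2};E)$. Then $\|k\|_2\le C(\Lambda^{-1}Y+T)$, and $h=P_0u-k$ solves $L_E^0h=0$ in $B_{1/2}$. Interior estimates for constant coefficient elliptic systems give
$$\sup_{B_{1/4}}|Dh|\le C\|h-e\|_{L^2(B_{1/2})}\le C(Y+T).$$
Since $h(0)\in E$ and $u-h(0)=(h-h(0))+k+(I-P_0)u$, inequality (4) follows.

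*Iteration.* Choose $\vartheta$, and then $\Lambda_1$, so that the coefficient of $Y$ in (4) is at most $1/2$. Put
$$r_n=\vartheta^nM^{-1/\sigma},\qquad Z_n=1+|e(r_n)|+2\vartheta^{-d/2}Y(r_n).$$
We have $|e(r_{n+1})-e(r_n)|\le\vartheta^{-d/2}Y(r_n)$ and $1+U(r_n)\le Z_n$. So (4) gives
$$Z_{n+1}\le(1+C\vartheta^{n\sigma/2})Z_n\qquad\text{whenever }r_n>\rho.$$
The product of these factors converges, and $Z_0\le K$. Therefore $U(r)\le K$ for all $r\in(0,1]$ with $r\ge\rho/2$. If $\rho>0$, the induction hypothesis on the $(j+1)$-soft ball $B_{\rho/2}$ handles the remaining radii. $\square$

In the next lemma it is essential that the first constant does not depend on $M$.

**Lemma 4.** *Let $B$ have radius $r\le1$, and let $0<\theta\le1$. Let $P$ be a field of orthogonal projections with $\|(I-P)\phi\|_2\le\theta r\mathcal E(\phi)$ for all $\phi\in H_0^1(B)$. Then, for $z\in W^{2,q}(B)$,*
$$\|(I-P)z\|_{s,\frac18B}\le C\theta\|z\|_{1,B}+Kr^2\|(L^0+V)z\|_{s,B}.$$

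*Proof.* Rescale to $r=1$. For $g\in L^q(\frac12B)$, extended by zero, the Lax–Milgram theorem gives a unique $y\in H_0^1(B)$ with $(L^0+V)y=g$. Put $Gg=y|_{\frac12B}$. Define $G'$ in the same way from $(L^0)^*+V^*$.

By Lemma 3, both $G$ and $G'$ have norm at most $K$ on $L^\infty(\frac12B)$. Since $\int\langle Gg,g'\rangle=\int\langle g,G'g'\rangle$, also $\|Gg\|_1\le K\|g\|_1$. Interpolation gives $\|Gg\|_s\le K\|g\|_s$.

Take $g=(L^0+V)z$ on $\frac12B$. Then $h=z-Gg$ is a weak solution of $(L^0+V)h=0$ in $\frac12B$. By Lemma 2,
$$\|Dh\|_{L^2(aB)}\le C(b-a)^{-1}\|h\|_{L^2(bB)}\qquad(\tfrac14\le a<b\le\tfrac12).$$
With (F3) and (F4), this gives $\|h\|_{2,\frac14B}\le C\|h\|_{1,\frac12B}$. Choose a cutoff $\chi\in C_c^\infty(\frac14B)$ equal to $1$ on $\frac18B$. Then
$$\|(I-P)h\|_{s,\frac18B}\le C\theta\,\mathcal E(\chi h)\le C\theta\|h\|_{1,\frac12B}.$$
Substitute $h=z-Gg$ on both sides. $\square$

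## 4. The local $W^{2,p}$ estimate

The second-order coupling is handled by a local corrector.

**Lemma 5.** *Let $E$ be a subspace with orthogonal projection $P_0$. Let $k\in W^{2,p}(\mathbb R^d)$ be supported in a ball $B$ of radius $r\le1$. There is an $E$-valued $w\in W^{2,p}(\mathbb R^d)$, supported in $4B$, such that*
$$\|P_0L(w+k)\|_{p,4B}+r^{-2}\|w\|_{1,4B}\le Cr^{-2}\|k\|_{s,B}+K\omega(4r)^c\|D^2k\|_{p,B},$$
*where $c=c(d,p)>0$.*

*Proof.* Rescale $B$ to unit radius. Let $L^0$ have the coefficients $Q^{hk}_{4B}$, and let $A(\xi)$ be its symbol. Define $w^0$ by applying to $k$ the Fourier multiplier
$$-(P_0A(\xi)|_E)^{-1}P_0A(\xi).$$
Then $P_0L^0(w^0+k)=0$. The multiplier is homogeneous of degree zero and smooth away from $0$. Mikhlin's theorem and the smoothness of its kernel away from $0$ give
$$\|w^0\|_s\le C\|k\|_s,\qquad\|w^0\|_{W^{2,p}}\le C\|D^2k\|_p,\qquad|w^0|+|Dw^0|\le C\|k\|_1\ \text{ outside }2B.$$

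Take $\psi\in C_c^\infty(3B)$ equal to $1$ on $2B$. Then
$$P_0L(\psi w^0+k)=P_0[L^0,\psi]w^0+f,\qquad f=P_0(L-L^0)(\psi w^0+k).$$
The commutator term is bounded pointwise by $C\|k\|_1$. Choose $t\in(1,p)$ with $c:=1/t-1/p<1/d$. The function $f\in L^p$ is supported in $3B$. By Hölder's inequality and (Q),
$$\|f\|_t\le C\omega(4r)^c\|D^2k\|_p.$$

Fix $\mu$ admissible in (F1) for both $t$ and $p$, and let $w^1=-(L_E+\mu)^{-1}f\in W^{2,t}\cap W^{2,p}$. By Sobolev's inequality, $\|w^1\|_{W^{1,p}}\le K\|f\|_t$. Take $\psi_1\in C_c^\infty(4B)$ equal to $1$ on $3B$, and put $w=\psi w^0+\psi_1w^1$. Then
$$P_0L(w+k)=P_0[L^0,\psi]w^0-\mu\psi_1w^1+[L_E,\psi_1]w^1,$$
and the estimate follows. $\square$

**Proposition 6.** *For every ball $B$ of radius $R\le1$ and every $u\in W^{2,q}(B)$,*
$$\|D^2u\|_{p,\frac12B}\le K\big(\|Hu\|_{p,B}+R^{-2}\|u\|_{1,B}\big).\tag{7}$$

*Proof.* We prove (7) for $j$-soft balls by downward induction on $j$. The case $j=m+1$ is vacuous, and the case $j=0$ is the proposition. Rescale to $B=B(0,1)$. We may assume that $B$ carries a field $P$ of rank exactly $j$ satisfying (a).

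**Step 0: localization.** Put $X=\|D^2u\|_p$ and $F=\|Hu\|_p+\|u\|_p$. It suffices to find $\delta\in(0,1/20)$, depending only on the parameters allowed in $K$, such that
$$X\le K\delta^{-2}F\quad\text{for all }u\in W^{2,q}\text{ supported in }B(x_0,\delta),\ |x_0|\le\tfrac34.\tag{8}$$
Indeed, a partition of unity and a cutoff then give, for general $u$ and $\frac12\le a<b\le\frac34$,
$$\|D^2u\|_{L^p(aB)}\le K\big(\|Hu\|_{L^p(B)}+(b-a)^{-2}\|u\|_{W^{1,p}(bB)}\big).$$
Now (F3) and (F4) give (7).

Fix $u$ as in (8), and put $P_0=P(x_0)$ and $E=\operatorname{ran}P_0$. From now on, $C$ and $K$ are independent of $\delta$. The letter $\varepsilon$ denotes quantities that depend only on $\delta$ and on the parameters allowed in $K$, and that tend to $0$ with $\delta$. We take $\delta$ small throughout.

By (F1) and (F2),
$$\|D^2y\|_p\le C\|L_Ey\|_p\quad\text{for }E\text{-valued }y\in W^{2,p}\text{ supported in }B(x_0,3\delta).\tag{9}$$
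By (a) and (F2),
$$\big\||VP|\,|u|\big\|_p\le K\|u\|_{p^*}\le\varepsilon X.\tag{10}$$
If $j=m$, then $P=I$, and (9) and (10) prove (8). Assume from now on that $j<m$.

**Step 1: covering.** Define
$$\rho(x)=\sup\{r\le\delta:B(x,r)\text{ is }(j+1)\text{-soft}\}.$$
This function is positive. It is $1$-Lipschitz because softness passes to sub-balls. By Vitali's lemma there are finitely many balls
$$B_i=B(x_i,r_i),\qquad x_i\in\overline{B(x_0,\delta)},\qquad r_i=\rho(x_i)/32,$$
such that the $\frac12B_i$ cover $\overline{B(x_0,\delta)}$ and the $\frac1{10}B_i$ are disjoint.

The balls $B_i^*=8B_i$ are $(j+1)$-soft and lie in $B(x_0,2\delta)$. On $B_i^*$ we have $\frac34\le\rho/\rho(x_i)\le\frac54$. Write $l\sim i$ if $B_l^*$ meets $B_i^*$. Then $r_l$ and $r_i$ are comparable, and each $i$ has at most $C$ such neighbours. Choose $\phi_i\in C_c^\infty(B_i)$ with $\sum\phi_i=1$ on $\operatorname{supp}u$ and $|D^n\phi_i|\le Cr_i^{-n}$ for $n\le2$.

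For a nonnegative sequence $a=(a_i)$, put $[a]=(\sum_i|B_i|a_i^p)^{1/p}$. Then
$$\big[(\|f\|_{p,B_i^*})_i\big]\le C\|f\|_p,\qquad\Big[\Big(\sum_{l\sim i}a_l\Big)_i\Big]\le C[a].$$

Let $\ell_i$ be the $L^2(B_i^*)$-projection of $u$ onto affine functions. On $B_i^*$ it satisfies
$$|\ell_i|\le C\|u\|_{1,B_i^*},\qquad|D\ell_i|\le C\|Du\|_{1,B_i^*},\qquad\|u-\ell_i\|_{1,B_i^*}\le C\inf_{\ell\text{ affine}}\|u-\ell\|_{1,B_i^*}.$$
Put $z_i=u-P\ell_i$ and $u^\perp=(I-P)u$, so that $u^\perp=(I-P)z_i$. Define
$$\alpha_i=r_i^{-2}\|z_i\|_{1,B_i^*},\qquad\beta_i=r_i^{-2}\|u^\perp\|_{s,B_i},\qquad\gamma_i=\|D^2(P\ell_i)\|_{p,B_i^*}+\|VP\ell_i\|_{p,B_i^*}.$$
We have
$$\gamma_i\le K\big(\|u\|_{p,B_i^*}+\|Du\|_{p,B_i^*}+\|VP\|_{q,B_i^*}\|u\|_{p^*,B_i^*}\big).$$
Hölder's inequality for sums, bounded overlap, (a) and (F2) therefore give $[\gamma]\le\varepsilon X$.

**Step 2: $\alpha$ controls $X$.** Apply the induction hypothesis to $z_i$ on $B_i^*$:
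$$\|D^2u\|_{p,B_i}\le K(\|Hu\|_{p,B_i^*}+\alpha_i+\gamma_i).$$
Summing, we obtain
$$X\le K(F+[\alpha])+\varepsilon X.\tag{11}$$

**Step 3: $\beta$ is small relative to $\alpha$.** If $\rho(x_i)=\delta$, then $\beta_i\le C\delta^{-2}\|u\|_{p,B_i}$.

If $\rho(x_i)<\delta$, the ball $B(x_i,2\rho(x_i))\subset B$ is not $(j+1)$-soft. By (3), Lemma 1 applies to this ball and to $P$ once $M(2\delta)^\sigma\le1$. Restricting to $H_0^1(B_i^*)$, we see that Lemma 4 applies on $B_i^*$ with $\theta=C\Lambda^{-1}$, which is at most $1$ for large $\Lambda_1$.

Use Lemma 4 for $z_i$, with $L^0$ having the coefficients $Q^{hk}_{B_i^*}$. Since $s<p$, Hölder's inequality and (Q) give
$$\|(L^0+V)z_i\|_{s,B_i^*}\le\|Hu\|_{p,B_i^*}+\varepsilon\|D^2u\|_{p,B_i^*}+C\gamma_i.$$
Summing over both kinds of indices yields
$$[\beta]\le C\Lambda^{-1}[\alpha]+K\delta^{-2}F+\varepsilon X.\tag{12}$$

**Step 4: $\beta$ controls $\alpha$, with a constant independent of $M$.** Let $w_i$ be the corrector from Lemma 5 for $k_i=\phi_iu^\perp$ on $B_i$. Put $w=\sum w_i$ and
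$$\tau_i=\|P_0L(w_i+k_i)\|_{p,4B_i}+r_i^{-2}\|w_i\|_{1,4B_i}.$$
By (F3), $\|D^2k_i\|_{p,B_i}\le C(\|D^2u^\perp\|_{p,B_i}+\beta_i)$. Also $\|D^2u^\perp\|_p\le KX$. Hence, for small $\delta$,
$$[\tau]\le C[\beta]+\varepsilon X,\qquad\|P_0L(w+u^\perp)\|_p\le C[\tau].\tag{13}$$

Decompose
$$u=y+\tilde u+(w+u^\perp),\qquad y=P_0Pu-w,\qquad\tilde u=(P-P_0)Pu.$$
Since $|P-P_0|\le K\delta$ on $\operatorname{supp}u$, (F2) gives $\|D^2\tilde u\|_p\le\varepsilon X$. The function $y$ is $E$-valued and supported in $B(x_0,3\delta)$, and
$$L_Ey=PHu-PVu+(P_0-P)Lu-P_0L\tilde u-P_0L(w+u^\perp).$$
Taking unit vectors $\xi\in\operatorname{ran}P$ in (2) gives $|PVu|^2\le C|VP|\,|u|\,|Vu|$. Since $\|Vu\|_p\le F+CX$, inequality (10) implies $\|PVu\|_p\le F+\varepsilon X$. Now (9) and (13) give
$$\|D^2(y+\tilde u)\|_p\le C(F+[\beta])+\varepsilon X.$$

Finally, $z_i=u^\perp+P(u-\ell_i)$. Use the near-minimality of $\ell_i$, and Poincaré's inequality for $y+\tilde u$:
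$$\alpha_i\le C\|D^2(y+\tilde u)\|_{p,B_i^*}+Cr_i^{-2}\big\||u^\perp|+|w|\big\|_{1,B_i^*}\le C\|D^2(y+\tilde u)\|_{p,B_i^*}+C\sum_{l\sim i}(\beta_l+\tau_l).$$
Therefore
$$[\alpha]\le C([\beta]+F)+\varepsilon X.\tag{14}$$

**Step 5: absorption.** The constants $C$ in (12) and (14) do not depend on $M$, $\Lambda$ or $\omega$. Choose $\Lambda_1$ at least twice their product. Then $[\alpha]\le K\delta^{-2}F+\varepsilon X$. By (11), $X\le K\delta^{-2}F+\varepsilon X$. Choosing $\delta$ so that this last $\varepsilon$ is at most $1/2$ proves (8). $\square$

## 5. Proof of Theorem B

**The resolvent estimate.** We absorb $\lambda$ into the potential. Choose $\phi=\phi(d,\nu,\kappa)>0$ so small that $2\phi\le\pi/2-\arctan\kappa$ and that $e^{\pm i\phi}L$ satisfies (Q) with $\nu/2$.

Given $\lambda$ with $\operatorname{Re}\lambda>0$, choose the sign so that $|\arg(e^{\pm i\phi}\lambda)|\le\pi/2-\phi$. Put
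$$\zeta=e^{\pm i\phi}/\sin\phi,\qquad\tilde V=\zeta(V+\lambda).$$
Then $\tilde V$ satisfies (S) with constant $\cot\phi$, and
$$\operatorname{Re}\langle\tilde V\eta,\eta\rangle\ge v[\eta]+|\lambda||\eta|^2.\tag{15}$$

If $V\in\mathcal S_q(\Lambda)$, then $\tilde V\in\mathcal S_q(\Lambda)$, with $M$ replaced by $|\zeta|(M+\Lambda^2)$. Indeed, take $P=0$ on balls with $r^2|\lambda|\ge\Lambda^2$, and keep $P_B$ on the others. So the pair $(\zeta L,\tilde V)$ satisfies the hypotheses of §2 with parameters independent of $\lambda$. Let $\Lambda_0$ be the corresponding value of $\Lambda_1$.

Sum the $p$-th power of (7) over unit balls with bounded overlap whose halves cover $\mathbb R^d$. This gives
$$\|D^2u\|_p\le K(\|(\lambda+H)u\|_p+\|u\|_p)\qquad(u\in W^{2,q}_{\rm loc}),\tag{16}$$
uniformly in $\lambda$. By subtraction, the same bound holds for $\|(V+\lambda)u\|_p$. By (15) it holds for $|\lambda|\|u\|_p$, and hence for $\|Vu\|_p$. For large $|\lambda|$ we absorb $\|u\|_p$ and obtain (1) on $C_c^\infty$.

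The space $\mathcal D_p$ is complete under $\|u\|_{W^{2,p}}+\|Vu\|_p$. Cutting off and mollifying shows that $C_c^\infty$ is dense in it, because $V\in L^q_{\rm loc}$ and $W^{2,p}\subset L^{p^*}$. So (1) holds on $\mathcal D_p$.

**Surjectivity.** Estimate (1) holds uniformly for the operators $tL-(1-t)\Delta+V$, $0\le t\le1$. By the method of continuity in $t$ and $\lambda$, it suffices to treat $\lambda-\Delta+V$ for one large real $\lambda$. Its range is closed by (1). We show that it contains every $f\in C_c^\infty$.

The Lax–Milgram theorem on $\{u\in H^1:\mathcal E(u)<\infty\}$ gives a weak solution of $(\lambda-\Delta+V)u=f$. Test with $\psi u(|u|^2+\epsilon^2)^{-1/2}$, where $0\le\psi\in C_c^\infty$, take real parts, and let $\epsilon\to0$. This gives Kato's inequality $(\lambda-\Delta)|u|\le|f|$. Hence
$$|u|\le(\lambda-\Delta)^{-1}|f|\in L^1\cap L^\infty.$$
It follows that $\Delta u\in L^q_{\rm loc}$, so $u\in W^{2,q}_{\rm loc}$. Now (16) and the equation give $u\in\mathcal D_p$.

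Thus $-H$ is densely defined, and its resolvent exists with norm at most $K/|\lambda|$ on a right half-plane. It therefore generates an analytic $C_0$-semigroup. $\square$

## 6. Proof of Theorem A

### Case 2

We show that $V\in\mathcal S_{\tilde q}(\Lambda)$ for some $\tilde q>q$ and every $\Lambda$.

The scalar weights $w_\eta=|V\eta|$ satisfy $\|w_\eta\|_{q,\Gamma}\le K_0\|w_\eta\|_{1,\Gamma}$, uniformly in $\eta$. Gehring's lemma [11] gives the same inequality with a larger exponent and a new constant, both depending only on $d,q,K_0$. Since $\|w_\eta\|_{1,\Gamma}\le K_0|V_\Gamma\eta|$, condition (RH$_q$) also holds with the larger exponent. After renaming, we may assume $q>d/2$.

Suppose $\Gamma'\subset\Gamma$ are cubes with $|\Gamma\setminus\Gamma'|\le(2K_0)^{-q'}|\Gamma|$. Then Hölder's inequality gives $\int_\Gamma w_\eta\le2\int_{\Gamma'}w_\eta$. Iterating along a chain of nested cubes and using (RH$_q$), we find constants $N_n$ such that
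$$|V_\Gamma\eta|\le N_n|V_{\Gamma'}\eta|\tag{17}$$
whenever $\Gamma'\subset\Gamma$ has $1/n$ times the side of $\Gamma$.

Let $B$ have radius $r\le\ell_0/2$. Divide its circumscribed cube $\Gamma$ into $n^d$ cubes $\Gamma'$ of side $h=2r/n$. Let $P$ be the constant spectral projection of $(V_\Gamma^*V_\Gamma)^{1/2}$ for the interval $[0,N_nh^{-2}]$. By (RH$_q$), condition (a) holds with $M=CK_0N_nn^2$.

To prove (b), let $z\in H_0^1(B)$ and fix $\Gamma'$. Put
$$c=z_{\Gamma'},\qquad g=(I+h^2V_{\Gamma'})^{-1}c,\qquad b=c-g=h^2V_{\Gamma'}g,\qquad J^2=(|Dz|^2+v[z])_{\Gamma'}.$$
Then
$$S^2:=h^2(v[g])_{\Gamma'}+|b|^2=\operatorname{Re}\langle b,c\rangle=h^2\operatorname{Re}\big(\langle Vg,z\rangle+\langle Vg,c-z\rangle\big)_{\Gamma'}.$$
By (2), (RH$_q$) and the Sobolev–Poincaré inequality,
$$S^2\le(1+\kappa)ShJ+K_0|b|\,\|z-c\|_{q',\Gamma'}\le C_0ShJ,$$
with $C_0$ independent of $n$. Thus $|b|\le C_0hJ$. By (17) and the choice of $P$,
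$$|(I-P)g|\le h^2N_n^{-1}|V_\Gamma g|\le|b|.$$
Consequently
$$\|(I-P)z\|_{2,\Gamma'}\le\|z-c\|_{2,\Gamma'}+2|b|\le C_1hJ,$$
with $C_1$ independent of $n$. Squaring and summing over $\Gamma'$ gives $\|(I-P)z\|_2\le2C_1n^{-1}r\,\mathcal E(z)$. This is (b) once $n\ge2C_1\Lambda$, so Theorem B applies.

### Case 1

We check (RH$_q$) for every $q$. An invertible matrix $A$ satisfying (S) has $\operatorname{Re}A>0$, by (2). It can be written as $(\operatorname{Re}A)^{1/2}(I+iT)(\operatorname{Re}A)^{1/2}$ with $T=T^*$ and $|T|\le\kappa$. Hence
$$\det\operatorname{Re}A\le|\det A|\le(1+\kappa^2)^{m/2}\det\operatorname{Re}A.$$
Let $\Gamma$ have diameter at most $1$. By concavity of $\det^{1/m}$ on positive matrices, for a.e. $y\in\Gamma$,
$$|\det V_\Gamma|\ge\det\operatorname{Re}V_\Gamma\ge\operatorname*{ess\,inf}_\Gamma\det\operatorname{Re}V\ge(1+\kappa^2)^{-m/2}K_0^{-m}|\det V(y)|.$$
So $V_\Gamma V(y)^{-1}$ has norm at most $K_0$ and determinant bounded away from zero. Its inverse is therefore uniformly bounded. This gives $|V(y)\eta|\le K_1|V_\Gamma\eta|$, and case 2 applies.

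### Case 3

Let $w$ be a scalar block and fix $\Lambda$. Take $\gamma=1/(4\Lambda)$ and $c>0$ with $\gamma c^{3/2}\ge C_\gamma$. Then $(w+c)^{-1/2}$ is $\gamma/2$-Lipschitz. Let $B$ have radius $r\le c^{-1/2}$.

* If $r^2w\ge\Lambda^2$ on $B$, take $P=0$.
* Otherwise $(w+c)^{-1/2}\ge r/(2\Lambda)$ somewhere in $B$, so $(w+c)^{-1/2}\ge r/(4\Lambda)$ throughout $B$. Take $P=I$ and $M=16\Lambda^2$.

Together with case 2, this shows that all blocks belong to $\mathcal S_{\tilde q}(\Lambda)$ for a common $\tilde q>q$ and every $\Lambda$. So does their direct sum, using the direct sum $P$ of the projections.

For $V_0$ use $U^*PU$. Condition (a) persists with a larger $M$. Applying (b) to $Uz$ gives (b) for $V_0$ with $\Lambda/2$, since $\|D(Uz)\|_2\le2\|Dz\|_2$ on small balls by Poincaré's inequality. The two comparison inequalities show that the same projections work for $V$. Theorem B applies. $\square$

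### The theorem of [3] is contained in case 1

Under (H1), $V^{\alpha-1}$ is bounded because $\operatorname{Re}V\ge c_0$. Hence $|(DV)\eta|\le c|V\eta|$ for some $c$. Gronwall's lemma gives $|V(x)\eta|\le e^{c|x-y|}|V(y)\eta|$, which is the hypothesis of case 1.

Under (H2), for a large constant $c$ we have $V+c=(w+c)(I+N)$ with $|N|\le1/2$. So $V+c$ satisfies (S) and the hypothesis of case 1. Adding a constant to $V$ does not affect (G$_p$).

## 7. Proof of Theorem C

If $H$ is closed on $\mathcal D_p$, the open mapping theorem gives a constant $c$ with
$$\|Vu\|_p\le c(\|Hu\|_p+\|u\|_p)\qquad(u\in\mathcal D_p).\tag{18}$$
We contradict (18) in both cases.

**Part 1.** We use the usual test functions for Rellich inequalities. Put $a=d/p-2+i$ and $b=a(a+2-d)$. Then $\operatorname{Im}b=2d/p-d-2\ne0$, so $b=|b|e^{2i\theta}$ with $|\theta|<\pi/2$. Take $m=1$ and
$$L=-e^{-i\theta}\Delta,\qquad V=|b|e^{i\theta}|x|^{-2}.$$
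Conditions (Q) and (S) hold, and (RH$_q$) holds because $2q<d$. Moreover $H|x|^{-a}=0$ away from the origin.

Let $u_n=|x|^{-a}\chi(n^{-1}\log|x|)$, where $0\ne\chi\in C_c^\infty((-2,-1))$. On its support, $|Hu_n|=O(n^{-1}|x|^{-d/p})$. Hence
$$\|Hu_n\|_p^p=O(n^{1-p}),\qquad\|u_n\|_p\to0,\qquad\|Vu_n\|_p^p=c'n$$
with $c'>0$. This contradicts (18). For a real example with $m=2$, replace $e^{\pm i\theta}$ by the rotations through $\pm\theta$, and multiply $u_n$ by the appropriate common eigenvector.

**Part 2.** Let $a(t)=(t,1)^T$, so that $V=y^2a(xy)a(xy)^T$. Put
$$\varphi(t)=e^{-t^2/2},\qquad\Phi(t)=\int_0^t\varphi,\qquad Z=(-\Phi,\ \varphi+t\Phi)^T.$$
Then $Z'=(-\varphi,\Phi)^T$, $Z''=\varphi a$ and $a^TZ=\varphi$. Thus $Z''=aa^TZ$, and
$$(-\partial_x^2+V)\,[Z(xy)]=0.$$
Also $|Z(t)|=O(1+|t|)$, while $Z'$ and $Z''$ are bounded.

Take $\chi\in C_c^\infty((-1,1))$ equal to $1$ on $[-\frac12,\frac12]$, and put
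$$u_n(x,y)=n^{-1}\chi(x)\chi(y-n)Z(xy).$$
By the product rule, $u_n$ and $(-\Delta+V)u_n$ are bounded uniformly in $n$. Their supports have area at most $4$, so the right side of (18) stays bounded. On the rectangle $|x|\le1/n$, $|y-n|\le\frac12$, however,
$$|Vu_n|\ge n^{-1}y^2\varphi(xy)\ge c'n$$
for large $n$. Hence $\|Vu_n\|_p\ge c'n^{1-1/p}\to\infty$, contradicting (18). $\square$
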